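\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\DeclareMathOperator{\spn}{Span}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{ex}{Example}

\begin{document}

\title[Mordell-Weil Generators for Cubic Surfaces]{Short Proofs on Mordell-Weil Generators\\ for Cubic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a smooth cubic surface over a field $K$, containing two skew
$K$-lines. Siksek showed for $\#K\geq 13$, and Cooley for $\#K\geq 4$, that any
non-Eckardt $K$-point of these lines generates $S(K)$ by secants and tangents.
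We give a short proof for $\#K\geq 4$ that is the same in all characteristics
and uses neither the $27$ lines nor the Hurwitz formula. Two examples show that
the bound $4$ is sharp.

We also give a direct proof of Siksek's complementary theorem, that the number
of generators is unbounded in an explicit family over $\Q$. It uses neither the
Brauer group nor the weak approximation theorem of Salberger and Skorobogatov.
\end{abstract}
\maketitle

\section{Introduction}

By Mordell's theorem, finitely many rational points on a smooth plane cubic
over $\Q$ give all the others by secants and tangents. The same constructions
make sense on a smooth cubic surface $S\subset\PP^3$ over any field $K$. Call a
set $X\subseteq S(K)$ {\em closed} if $R\in X$ whenever $P$, $Q\in X$ and
$L\cdot S=P+Q+R$ for some line $L\not\subset S$ defined over $K$; we allow
$P=Q$. Write $\spn(B)$ for the smallest closed set containing $B$, and $r(S,K)$
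for the least cardinality of a set $B$ with $\spn(B)=S(K)$.

The question of whether $r(S,K)$ is finite goes back to Segre \cite{Segre} and
Manin \cite{Manin}. The main theorem of Siksek \cite[Theorem 1]{Siksek} answers
it for surfaces with two skew $K$-lines. He assumed $\#K\geq 13$, and Cooley
\cite{Cooley1} lowered the bound to $4$. We prove the stronger form. Recall that
a point of $S$ is {\em Eckardt} if it lies on three $\overline{K}$-lines of $S$.

\begin{thm}[Siksek, Cooley]\label{thm:mw}
Suppose $\#K\geq 4$, and let $\ell$, $\ell'$ be skew $K$-lines on a smooth cubic
surface $S/K$. Then $\spn(P)=S(K)$ for every non-Eckardt point $P\in\ell(K)$.
\end{thm}

As in \cite{Siksek} and \cite{Cooley1}, we generate one line, then a skew pair,
then the surface. Those proofs rely on the configuration of the $27$ lines and
on counting the Eckardt points of a line. The count comes from the ramification
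of the Gauss map, with separate tame, wild and inseparable cases, and
\cite{Cooley1} also divides into cases by the size of $K$. We replace all of
this by one formula, $t\mapsto c/(at)$, in Lemma~\ref{lem:partner}. We also work
only with the {\em non-singular} points of a plane section. A single statement
(Lemma~\ref{lem:plane}) then covers smooth conics, triangles and concurrent
lines, and serves in all three stages. In particular, the last stage reduces to
the remark that no tangent plane contains both $\ell$ and $\ell'$.

The idea of reaching the last point of a line by restarting from other points
of that line, used in Lemma~\ref{lem:line}, is taken from \cite{Siksek} and
\cite{Cooley1}. Special cases of Lemma~\ref{lem:plane} occur there and in
\cite{Cooley2}.

To bound $r(S,K)$ from below, Siksek introduced a group. Call a sum $P+Q+R$ of
points of $S(K)$ a {\em collinear triple} if it equals $L\cdot S$ for a $K$-line
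$L\not\subset S$, or if $P$, $Q$, $R$ lie on a $K$-line $L\subset S$. Then
$H_S(K)$ is the free abelian group on $S(K)$ modulo differences of collinear
triples, and $H^0_S(K)$ is its degree $0$ part. We also reprove
\cite[Theorem 2]{Siksek}.

\begin{thm}[Siksek]\label{thm:two}
Let $M$ be a product of $s\geq 1$ distinct primes $p\equiv 1\pmod 3$, modulo
each of which $2$ is a cube. Then the surface
\[
S=S_M : x^3+y^3+z(z^2+Mw^2)=0
\]
satisfies $H^0_S(\Q)=H_S(\Q)[2]$ and
$r(S,\Q)\geq\dim_{\F_2}H_S(\Q)[2]\geq 2s$.
\end{thm}

The original proof develops the theory of $H_S$ over local fields, computes a
Brauer group, and applies the theorem of Salberger and Skorobogatov \cite{SS} on
quartic del Pezzo surfaces. We instead construct one polynomial whose roots give
algebraic points of $S$ with prescribed Legendre symbols, and then lower its
degree. The construction is an instance of Salberger's device \cite{Sal,CSS}.
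The descent is Springer's argument \cite{Springer}; such degree reductions, and
invariants like ours, were studied for conic bundles by Colliot-Th\'el\`ene and
Coray \cite{CC}. We borrow these ideas but assume none of the results of these
papers. Siksek's further theorem on diagonal surfaces, which is conditional on a
conjecture, is not considered here.

Sections~\ref{sec:geom} and~\ref{sec:mw} contain the whole proof of
Theorem~\ref{thm:mw}. The rest of the paper is independent of that proof.
Section~\ref{sec:hom} defines a homomorphism on $H_{S_M}(\Q)$,
Section~\ref{sec:points} shows that its image is large, and
Section~\ref{sec:two} deduces Theorem~\ref{thm:two}.

\section{Tangent Planes along a Line}\label{sec:geom}

Write $\Pi_P$ for the tangent plane to $S$ at $P$, and $\Gamma_P=S\cdot\Pi_P$.
A line through $P$ lies in $\Pi_P$ if and only if it lies on $S$ or meets $S$ at
least twice at $P$. The section of $S$ by a plane $\Pi$ through $P$ is singular
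at $P$ if and only if $\Pi=\Pi_P$.

Let $\ell\subset S$ be a $K$-line and $\Pi$ a $K$-plane containing it. Write
$S\cdot\Pi=\ell+C$, where $C$ is a possibly degenerate conic. Choose coordinates
in which $\Pi$ is $w=0$ and $\ell$ is $z=w=0$. The equation of $S$ becomes
\[
zA(x,y)+wB(x,y)+(\text{terms of degree at least $2$ in $z$, $w$})=0,
\]
and the tangent plane at $P\in\ell$ is $A(P)z+B(P)w=0$. As $S$ is smooth, the
quadratic forms $A$ and $B$ have no common zero over $\overline{K}$. In
particular $A\neq 0$. So $\ell$ is not a component of $C$, and $\ell\cdot C$ is
the degree $2$ divisor $A=0$. Applying this over $\overline{K}$, we see that no
plane section contains a repeated line.

If $\Pi=\Pi_P$ with $P\in\ell(K)$, then $\ell\cdot C=P+P^*$ for some
$P^*\in\ell(K)$. We call $P^*$ the {\em partner} of $P$ on $\ell$. The points of
$\ell$ with tangent plane $\Pi_P$ are exactly $P$ and $P^*$.

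\begin{lem}\label{lem:partner}
Let $P\in\ell(K)$ and $\Gamma_P=\ell+C$.
\begin{enumerate}
\item[(i)] $P$ is Eckardt if and only if $C$ is singular at $P$. In that case
$P^*=P$.
\item[(ii)] If $\#K\geq 4$ and $P^*\neq P$, then there is $Q\in\ell(K)$ such
that $P$, $P^*$, $Q$, $Q^*$ are distinct.
\end{enumerate}
\end{lem}
\begin{proof}
Every line of $S$ through $P$ lies in $\Gamma_P$, which has no repeated line.
This gives (i). For (ii) we may take $A=xy$, so that $P$, $P^*$ are the points
$t=0$, $\infty$, where $t=x/y$. Then $B=ax^2+bxy+cy^2$ with $ac\neq 0$. Two
points of $\ell$ have the same tangent plane exactly when $B/A=at+b+c/t$ takes
the same value at them. So the partner of $t\in K^\times$ is $c/(at)$. As
$\#K^\times\geq 3$, some $t\in K^\times$ has $t^2\neq c/a$.
\end{proof}

\section{Proof of Theorem~\ref{thm:mw}}\label{sec:mw}

In this section $X\subseteq S(K)$ is a closed set. When a plane section $\Gamma$
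is under discussion and $D\subseteq\Gamma$ is a curve, $D^\circ$ denotes the set
of $K$-points of $D$ that are non-singular {\em on $\Gamma$}. Such a point lies
on only one component of $\Gamma$.

\begin{lem}\label{lem:plane}
Let $\Gamma=\ell+C$ be the section of $S$ by a $K$-plane through a $K$-line
$\ell\subset S$, and let $Q\in C^\circ\cap X$. Then $\ell^\circ\subseteq X$ if
and only if $C^\circ\subseteq X$.
\end{lem}
\begin{proof}
Let $A\in\ell^\circ$. As $A\notin C$ and $Q\notin\ell$, the line $AQ$ is not on
$S$. It cuts out $A+Q+Q_A$ with $Q_A\in C$. Either $Q_A=Q$ or $Q_A$ is a simple
intersection, so $Q_A\in C^\circ$. Moreover $A\in X$ if and only if $Q_A\in X$.
Hence $C^\circ\subseteq X$ implies $\ell^\circ\subseteq X$.

Conversely, suppose $\ell^\circ\subseteq X$ and let
$R\in C^\circ\setminus\{Q\}$. If $QR\not\subset S$, then $QR$ meets $\ell$ in a
third point $A$. This is a simple intersection with $\Gamma$, so
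$A\in\ell^\circ$ and $R=Q_A\in X$. If $QR\subset S$, choose any
$A\in\ell^\circ$; one exists as $\#\ell(K)\geq 3$. Then $Q_A\in X$ lies on the
component of $C$ other than $QR$. Thus $Q_AR\not\subset S$, and the previous
case applies with $Q_A$ in place of $Q$.
\end{proof}

\begin{lem}\label{lem:line}
Suppose $\#K\geq 4$. Let $P\in X$ be a non-Eckardt point on a $K$-line
$\ell\subset S$, and write $\Gamma_P=\ell+C$. Then
$\ell(K)\cup C^\circ\subseteq X$.
\end{lem}
\begin{proof}
The conic $C$ is non-singular at the $K$-point $P$. So either $C$ is smooth, or
$\Gamma_P$ is a triangle of $K$-lines $\ell+m+n$ with $P=\ell\cap m$ and
$P^*=\ell\cap n\neq P$. In both cases $C^\circ\neq\emptyset$. If $C$ is smooth,
the tangent lines to $S$ at $P$ give $C^\circ\subseteq X$, and
Lemma~\ref{lem:plane} gives $\ell^\circ\subseteq X$. For a triangle, they give
$n^\circ\subseteq X$.

Suppose first that $P^*\in X$. For a triangle, the tangent lines at $P^*$ give
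$m^\circ\subseteq X$. So $C^\circ\subseteq X$ in both cases, and
$\ell(K)=\ell^\circ\cup\{P,P^*\}\subseteq X$ by Lemma~\ref{lem:plane}.

It remains to show that $P^*\in X$, and we may assume $P^*\neq P$. If $C$ is
smooth, put $n=\ell$. In both cases $n$ passes through $P^*$, and $n(K)$ consists
of $n^\circ\subseteq X$ and two distinct partners on $n$. By
Lemma~\ref{lem:partner}, $n^\circ$ contains two further distinct partners $Q$,
$Q^*$, and these are not Eckardt. The previous paragraph, applied to $n$ and $Q$,
gives $P^*\in n(K)\subseteq X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mw}]
Let $X=\spn(P)$. By Lemma~\ref{lem:line}, $\ell(K)\subseteq X$.

Next we show that $\ell'(K)\subseteq X$. A plane through $\ell$ does not contain
$\ell'$, so it is not tangent to $S$ at the point where it meets $\ell'$. Hence
Lemma~\ref{lem:line} gives
\[
Q':=\Pi_Q\cap\ell'\in X\qquad\text{for every non-Eckardt $Q\in\ell(K)$.}
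\]
If $P'$ is not Eckardt, then $\ell'(K)\subseteq X$ by the same lemma. Otherwise
$\Gamma_{P'}$ consists of three lines through $P'$, one of which is $\ell'$.
Another, say $m$, passes through the $K$-point $\ell\cap\Pi_{P'}$. Then $m$ is a
$K$-line in $\Pi_P$, so $\Gamma_P$ is a triangle. Its vertex $\ell\cap m$ is not
Eckardt, so $m(K)\subseteq X$. Also $P\neq P^*$, so Lemma~\ref{lem:partner} gives
a non-Eckardt $Q\in\ell(K)$ with $\Pi_Q\neq\Pi_P$, that is, with $Q'\neq P'$.
Lemma~\ref{lem:plane}, applied to $\Gamma_{P'}$, the line $m$ and the point $Q'$,
now gives $\ell'(K)\setminus\{P'\}\subseteq X$.

Finally let $R\in S(K)$ lie on neither line. The plane $\Pi_R$ cannot contain
both $\ell$ and $\ell'$. These now play symmetric roles, so suppose
$\ell\not\subset\Pi_R$. The plane $\Pi$ through $\ell$ and $R$ is then tangent to
$S$ neither at $R$ nor at $\Pi\cap\ell'\in X$. By Lemma~\ref{lem:plane},
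$R\in X$.
\end{proof}

\begin{ex}
The theorem fails for the two remaining fields. Consider the following smooth
surfaces and lines on them:
\begin{align*}
\F_2:&\quad xyz+w(x^2+y^2+z^2)+w^2(y+z)=0, & \ell'&: x=y+z=0,\\
\F_3:&\quad xyz+w(x^2+y^2+z^2)+w^3=0, & \ell'&: x=y-z=w.
\end{align*}
Each contains the line $\ell: y=w=0$, which is skew to $\ell'$. For
$P=(1:0:0:0)\in\ell$, the curve $\Gamma_P$ is the triangle $w=xyz=0$, and the
tangent lines at $P$ give only the points $(0:1:\pm1:0)$. These are Eckardt and
lie on the line $x=w=0$ of $S$, so nothing more can be constructed. Thus
$\spn(P)$ has just $\#K$ elements.
\end{ex}

\section{A Homomorphism for $H_{S_M}(\Q)$}\label{sec:hom}

From now on $S=S_M$ is as in Theorem~\ref{thm:two}, and $\ell$ is the line
$x+y=z=0$. Every rational point of $S$ with $z=0$ lies on $\ell$. In the affine
coordinates $t=-(x+y)/z$, $u=(x-y)/z$, $v=2w/z$, the surface is
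\[
\Phi(t,u,v):=d(t)+3tu^2-Mv^2=0,\qquad d(t)=t^3-4.
\]

Let $p\mid M$. Then $-3$ is a square in $\Z_p$. The polynomial $d$ has three
roots $\theta\in\Z_p^\times$, and each is a square since
$\theta=(\theta^2/2)^2$. Define a character
$\lambda_p:\Q_p^\times\to\{\pm1\}$ by $\lambda_p(M^k\eta)=\leg{\eta}{p}$ for
$\eta\in\Z_p^\times$. For $a$, $b\in\Q_p$ not both zero, $a^2$ and $Mb^2$ have
different valuations, so
\begin{equation}\label{eqn:norm}
a^2+Mb^2\neq 0\qquad\text{and}\qquad\lambda_p(a^2+Mb^2)=1.
\end{equation}
For $f\in\Q[t]$ coprime to $td$, put
\[
\chi(f)=\Bigl(\lambda_p\bigl(f(\theta)/f(0)\bigr)\Bigr)_{p,\theta}
\in\{\pm1\}^{3s}.
\]
This is multiplicative in $f$ and trivial on constants.

\begin{lem}\label{lem:values}
Let $u$, $v\in\Q[t]$ and $G=\Phi(t,u,v)$. Put $G_0=G/d$ if $d\mid G$, and
$G_0=G$ otherwise. Then $G_0$ is coprime to $td$, and $\chi(G_0)=1$.
\end{lem}
\begin{proof}
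We have $-G(0)=4+Mv(0)^2$ and $-G(\theta)=(-3\theta)u(\theta)^2+Mv(\theta)^2$,
where $-3\theta$ is a square. Since $d$ is irreducible over $\Q$, the case
$d\nmid G$ follows from \eqref{eqn:norm}. If $d\mid G$, then
$u(\theta)=v(\theta)=0$, so $d$ divides $u$ and $v$. Then $G_0(\theta)=1$ and
$G_0(0)=1+M(v(0)/2)^2$, and \eqref{eqn:norm} applies again.
\end{proof}

A point $P\in S(\Q)$ off $\ell$ has $t(P)\neq 0$, and we set
$\chi(P)=\chi(t-t(P))$. For $P\in\ell(\Q)$ we set $\chi(P)=1$.

\begin{prop}\label{prop:hom}
Every collinear triple $P+Q+R$ satisfies $\chi(P)\chi(Q)\chi(R)=1$. Hence $\chi$
induces a homomorphism $H_S(\Q)\to\{\pm1\}^{3s}$.
\end{prop}
\begin{proof}
Let $L$ be the line of the triple. If $L$ is skew to $\ell$, its affine part is
$(t,u(t),v(t))$ with $\deg u$, $\deg v\leq 1$. Then $\Phi(t,u,v)$ is a cubic, as
its coefficient of $t^3$ is positive. Its roots are $t(P)$, $t(Q)$, $t(R)$, and
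Lemma~\ref{lem:values} applies.

Now let $L$ meet $\ell$. We may assume that $P\notin\ell$. Then $L$ lies in the
plane $t=c$, where $c=t(P)$. The conic $\Phi(c,u,v)=0$ is smooth, so $\Phi$
restricts to a polynomial of degree $2$ or $1$ on $L$. In the first case two
points of the triple have $t=c$ and the third is on $\ell$, so we are done. In
the second case $Q$, $R\in\ell$, and $3cu^2-Mv^2$ vanishes on the direction of
$L$. Thus $c\in 3M\Q^{\times2}$, so $\ord_p(c)$ is odd for each $p\mid M$. The
components of $\chi(P)$ are $\lambda_p(1-\theta/c)$. This equals $1$ if
$\ord_p(c)<0$, and equals $\lambda_p(-\theta/c)=\lambda_p(-3M)=1$ if
$\ord_p(c)>0$.
\end{proof}

\section{Rational Points on $S_M$}\label{sec:points}

Let $W\subseteq\{\pm1\}^{3s}$ be the subgroup generated by $\chi(S(\Q))$. Fix a
vector $\epsilon=(\epsilon_{p,\theta})$ in which, for each $p$, exactly two of
the three entries are $-1$. The aim of this section is the following result.

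\begin{prop}\label{prop:image}
Every such $\epsilon$ belongs to $W$.
\end{prop}

Besides quadratic reciprocity, we use three textbook theorems.
\begin{itemize}
\item (Hasse \cite[V.1.1]{Silverman}) An elliptic curve over $\F_p$ has at least
$(\sqrt{p}-1)^2$ points.
\item (Dirichlet's theorem for ray classes \cite[VII.13]{Neukirch}) If an
integer $\beta$ of a number field is coprime to $m\in\Z_{>0}$, then some totally
positive integer $\pi\equiv\beta\pmod m$ of that field generates a prime ideal.
\item (Hasse--Minkowski \cite[\S66]{OMeara}) A non-degenerate quadratic form
over a number field is isotropic if it is isotropic over every completion.
\end{itemize}

\begin{lem}\label{lem:descent}
Let $f\in\Q[t]$ be coprime to $td$. Suppose that $\Phi(\tau,u,v)=0$ is soluble
in $\Q(\tau)$ for every root $\tau$ of $f$. Then $\chi(f)\in W$.
\end{lem}
\begin{proof}
We use induction on $n=\deg f$, the case $n\leq 1$ being clear. Let $n\geq 2$; we
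may assume that $f$ is irreducible. Write a solution as $u(\tau)$, $v(\tau)$,
with $u$, $v\in\Q[t]$ of degree less than $n$. Then $G=\Phi(t,u,v)$ is divisible
by $f$ and has degree at most $2n-1$. By Lemma~\ref{lem:values}, $G_0=fg$ where
$\deg g<n$ and $\chi(g)=\chi(f)$. As $g\mid G$, the polynomial $g$ again
satisfies the hypothesis.
\end{proof}

\begin{lem}\label{lem:signs}
For each $p\mid M$ there is $a\in\F_p^\times$ with
$\leg{1-\theta/a}{p}=\epsilon_{p,\theta}$ for all three $\theta$.
\end{lem}
\begin{proof}
For $\theta\neq\theta'$, the sums of $\leg{1-\theta b}{p}$ and
$\leg{(1-\theta b)(1-\theta' b)}{p}$ over $b\in\F_p$ are $0$ and $-1$. Hence
\[
\sum_{b\in\F_p}\prod_\theta
\left(1+\epsilon_{p,\theta}\leg{1-\theta b}{p}\right)
=p+1+\sum_{b\in\F_p}\leg{1-4b^3}{p}.
\]
The right side counts the points of the elliptic curve $y^2=1-4b^3$. As $2$ is
not a cube modulo $7$, $13$ or $19$, we have $p\geq 31$, so the count exceeds
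$12$. On the left, $b=0$ contributes $0$ and each $b=1/\theta$ contributes at
most $4$. So some other $b$ contributes, and we take $a=1/b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:image}]
Choose an integer $a\equiv-1\pmod 3$ that satisfies Lemma~\ref{lem:signs} for
every $p\mid M$. Multiplying the three symbols shows that $a(a^3-4)$ is a
non-zero square modulo $p$. Let $n=\varphi(3M)$, an even integer greater than
$4$. As $a^n\equiv 1\pmod{3M}$, there is a monic $f\in\Z[t]$ of degree $n$ with
\begin{equation}\label{eqn:f}
f\equiv(t^3-a^3)(t-a)^{n-3}\pmod{3M},\qquad f(0)=1.
\end{equation}
Any such $f$ has $f(\theta)\equiv(a^3-4)(a-\theta)^{n-3}\pmod p$, and so
$\chi(f)=\epsilon$. It is enough to find one to which Lemma~\ref{lem:descent}
applies.

Let $\alpha=\sqrt[3]{4}$, and let $\OO=\Z[\sqrt[3]{2}]$ be the ring of integers
of $\Q(\alpha)$. For any $f$ as in \eqref{eqn:f}, the norm $N$ of $f(\alpha)$ is
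the resultant of $d$ and $f$. It is congruent to $f(0)^3$ modulo $4$, to
$f(1)^3\equiv 2^{3n}$ modulo $3$, and to $\prod_\theta f(\theta)$ modulo $p$.
Therefore
\begin{equation}\label{eqn:N}
N\equiv 1\pmod{12},\qquad\leg{N}{p}=1\quad\text{for all $p\mid M$.}
\end{equation}
By Dirichlet's theorem there is a prime element $\pi>0$ of $\OO$ with
$\pi\equiv f(\alpha)\pmod{24M}$. Since
$8\OO\subseteq4\Z[\alpha]\subseteq\alpha\Z[\alpha]$, we can write
$\pi=f(\alpha)+3M\alpha g(\alpha)$ with $g\in\Z[t]$ of degree at most $2$.
Replace $f$ by $f+3Mt(g+kd)$, where $k$ is a large integer. This preserves
\eqref{eqn:f} and gives $f(\alpha)=\pi$. It also makes $f$ positive on
$(-\infty,0]$, because $td>0$ for $t<0$, while $f+3Mtg$ was already positive
near $0$ and $-\infty$.

Now $N=\#(\OO/\pi)$ is a prime power $q^e$. By \eqref{eqn:N} and quadratic
reciprocity, $\leg{3M}{q}^e=\leg{N}{3M}=1$. Thus $3M$ is a square in $\OO/\pi$.

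Let $\tau$ be a root of $f$. It is an algebraic unit, since $f(0)=1$. We check
that
\[
\Psi=d(\tau)Z^2+3\tau U^2-MV^2
\]
is isotropic at every place of $\Q(\tau)$. At a real place $\tau>0$, so $\Psi$ is
indefinite. At a prime $\fq\nmid6Md(\tau)$ the three coefficients are units, which
suffices. At the remaining primes we use Hensel's lemma.
\begin{itemize}
\item If $\fq\mid3$, then $\tau\equiv-1$, so $d(\tau)\equiv1\equiv M\pmod\fq$.
There is a zero with $U=0$.
\item If $\fq\mid p\mid M$, then $\tau\equiv\omega a$ for a cube root of unity
$\omega\in\F_p$. So $-3\tau d(\tau)\equiv-3\omega a(a^3-4)$ is a non-zero square
modulo $\fq$. There is a zero with $V=0$.
\item If $\fq\mid d(\tau)$ and $\fq\nmid6M$, then $\alpha\mapsto\tau$ defines a
homomorphism from $\OO\subset\Z[\alpha,1/2]$ to the residue field of $\fq$. It
kills $\pi=f(\alpha)$, so $3M$ is a square modulo $\fq$. So is
$\tau\equiv(\tau^2/2)^2$. There is a zero with $Z=0$.
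\item If $\fq\mid2$, put $U=2+\tau Z$ and $V=2Y$, so that
\[
\Psi/4=(\tau^3-1)Z^2+3\tau^2Z+(3\tau-MY^2).
\]
Every element of the residue field is a square, so we can choose $Y$ with
$MY^2\equiv3\tau$. Then $Z=0$ is a simple root modulo $\fq$.
\end{itemize}
By Hasse--Minkowski the smooth conic $\Psi=0$ has a point over $\Q(\tau)$. It
therefore has infinitely many, and so one with $Z\neq0$. Lemma~\ref{lem:descent}
now gives $\epsilon=\chi(f)\in W$.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

Fix $O\in\ell(\Q)$. The classes $h(P)=[P-O]$, for $P\in S(\Q)$, generate
$H^0_S(\Q)$. As $3O$ is a collinear triple, every collinear triple $P+Q+R$
satisfies
\begin{equation}\label{eqn:h}
h(P)+h(Q)+h(R)=0.
\end{equation}
The triples $Q+2O$ show that $h$ vanishes on $\ell(\Q)$. If $P\notin\ell$, then
$\Pi_P$ contains some $Q\in\ell(\Q)$, and the triple $2P+Q$ gives $2h(P)=0$.
Torsion classes have degree $0$, so $H^0_S(\Q)=H_S(\Q)[2]$. If $\spn(B)=S(\Q)$,
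then $h(B)$ generates this group by \eqref{eqn:h}. Hence
$r(S,\Q)\geq\dim_{\F_2}H_S(\Q)[2]$.

By Proposition~\ref{prop:hom}, $\chi$ maps $H^0_S(\Q)$ onto $W$. There are $4^s$
sign vectors whose three entries at each $p$ have product $1$. Each is a product
of two vectors covered by Proposition~\ref{prop:image}, and so lies in $W$.
Therefore $\dim_{\F_2}H_S(\Q)[2]\geq2s$. \qed

\end{document}
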